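\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\S}{\mathbb{S}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\i}{\mathbf{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[Classification of harmonic maps into the circle]{Classification of $W^{s,1/s}$-harmonic maps into the circle for $s>\frac12$}
\author{Claude}
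\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $s\in(\frac12,1)$ every weakly $W^{s,\frac1s}$-harmonic map $\S^1\to\S^1$ is a finite Blaschke product or the conjugate of one. No minimality, stability, smallness or regularity is assumed. More generally, the solutions on the line with locally finite energy are exactly the meromorphic inner functions and their conjugates. For $s\in[\frac14,\frac12)$ we obtain the classification among $C^{1,\gamma}$-homeomorphisms, and for $s<\frac18$ it is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $s\in(0,1)$ and $p=\frac1s$. The Gagliardo energy of $u\colon\S^1\to\S^1\subset\C$ is
\[
E_s(u)\coloneqq\iint_{\S^1\times\S^1}\frac{|u(x)-u(y)|^{p}}{|x-y|^2}\dd x\dd y .
\]
A map $u\in W^{s,p}(\S^1,\S^1)$ is called \emph{$W^{s,\frac1s}$-harmonic} if it is a critical point of $E_s$, that is, if $\frac{\mathrm d}{\mathrm dt}\big|_{t=0}E_s(ue^{\i t\eta})=0$ for all smooth $\eta\colon\S^1\to\R$. By density, the variations $\frac{u+t\psi}{|u+t\psi|}$ lead to the same notion. The basic examples are the finite Blaschke products
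\[
B(z)=e^{\i\alpha}\prod_{j=1}^d\frac{z-b_j}{1-\overline{b_j}z},\qquad \alpha\in\R,\quad d\geq0,\quad |b_j|<1,
\]
and their complex conjugates.

For $s=\frac12$ there are no other examples, see Berlyand--Mironescu--Rybalko--Sandier \cite{BMRS14} and Millot--Sire \cite{MilSir15}. This is the one-dimensional counterpart of the fact that harmonic maps $\S^2\to\S^2$ are rational or antirational, and it describes all the bubbles that can form in the problem.

For $s\neq\frac12$, previous work is almost entirely about minimizers of prescribed degree, following questions of Brezis and Mironescu \cite[Open Problems 23 and 24]{BM21}. Martino, Mazowiecka and Schikorra \cite{MMS26a} identified the degree one minimizers as M\"obius maps for $s$ close to $\frac12$, and found that the identity is unstable for $s<\frac18$. In \cite{MMS26b} they showed that for $s\in[\frac14,1)$ the minimizers of every degree are Blaschke products or their conjugates. For general critical points the only uniqueness result we know of is local: by \cite[Theorem 7.1]{MMS26a}, if $s>\frac13$, a critical point that is uniformly close to the identity, and obeys a given Lipschitz bound when $s>\frac12$, is a M\"obius map. These results leave room for local minimizers of higher energy, for saddle points, and for nonconstant solutions of degree zero.

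Our main result excludes all of them when $s>\frac12$.

\begin{theorem}[Classification on the circle]\label{th:circle}
Let $s\in(\frac12,1)$. A map $u\in W^{s,\frac1s}(\S^1,\S^1)$ is $W^{s,\frac1s}$-harmonic if and only if $u$ or $\overline u$ is a finite Blaschke product.
\end{theorem}

In particular, the energy of critical points is quantized.

\begin{corollary}\label{co:quantization}
Let $s\in(\frac12,1)$ and let $u\colon\S^1\to\S^1$ be $W^{s,\frac1s}$-harmonic. Then $u$ is real analytic, $E_s(u)=|\deg u|\,E_s(\id)$, and $u$ minimizes $E_s$ among all maps of its degree. If $\deg u=0$, then $u$ is constant.
\end{corollary}

\begin{proof}
Combine Theorem \ref{th:circle} with \cite[Theorem 1.3]{MMS26b}, which says that Blaschke products and their conjugates are minimizers with this energy.
\end{proof}

Theorem \ref{th:circle} follows from a Liouville theorem on the line in which the energy may be infinite. We call $u\in W^{s,p}_{\loc}(\R,\S^1)$ $W^{s,\frac1s}$-harmonic if it solves the Euler--Lagrange equation
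\begin{equation}\label{eq:ELu}
\iint_{\R\times\R}\frac{|u(x)-u(y)|^{p-2}\,\Im\big(u(x)\overline{u(y)}\big)\,(\eta(x)-\eta(y))}{|x-y|^2}\dd x\dd y=0
\end{equation}
for all $\eta\in C_c^\infty(\R,\R)$. A \emph{meromorphic inner function} is a bounded holomorphic function on the upper half-plane $\H$ which is continuous on $\overline\H$ and has modulus one on $\R$. Equivalently, it is the product of $e^{\i\alpha+\i\lambda z}$, $\alpha\in\R$, $\lambda\ge0$, and a Blaschke product on $\H$ whose zeros have no finite accumulation point, see \cite[Chapter II]{Gar07}.

\begin{theorem}[Classification of entire solutions]\label{th:line}
Let $s\in(\frac12,1)$. A map $u\in W^{s,\frac1s}_{\loc}(\R,\S^1)$ is $W^{s,\frac1s}$-harmonic if and only if $u$ or $\overline u$ is the boundary value of a meromorphic inner function.
\end{theorem}

Thus the set of entire solutions of the nonlinear equation \eqref{eq:ELu} does not depend on $s\in(\frac12,1)$.

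For $s<\frac12$ we have only a partial result, and some restriction on $s$ is necessary. Part (2) below is a quick consequence of \cite{MMS26a,MazSch23}.

\begin{theorem}\label{th:smalls}\leavevmode
\begin{enumerate}
\item Let $s\in[\frac14,\frac12)$ and $\gamma\in(0,1)$. If $u\in C^{1,\gamma}(\S^1,\S^1)$ is a $W^{s,\frac1s}$-harmonic homeomorphism, then $u$ or $\overline u$ is a M\"obius map.
\item For every $s\in(0,\frac18)$ there is a $W^{s,\frac1s}$-harmonic map $u\colon\S^1\to\S^1$ such that neither $u$ nor $\overline u$ is a Blaschke product.
\end{enumerate}
\end{theorem}

We do not know whether Theorem \ref{th:circle} remains true for $s\in[\frac18,\frac12)$.

Let us describe the proof of Theorem \ref{th:line}. When $s=\frac12$, the Hopf differential $\partial U\,\partial\overline U$ of the harmonic extension $U$ vanishes, hence one of its two factors does. For $p<2$ we start from the expansion
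\[
|z-w|^p=\sum_{k\ge1}a_k|z^k-w^k|^2,\qquad z,w\in\S^1,\quad a_k>0,
\]
which is an instance of Schoenberg's theorem \cite{Sch38} and was brought to this problem in \cite{MMS26b}. It turns $E_s$ into the Douglas functional \cite{Dou31} of a nowhere differentiable curve in Hilbert space. For minimizers one can estimate each term separately. A critical point only yields one relation between all the harmonic extensions $U_k$ of the powers $u^k$,
\begin{equation}\label{eq:hopfintro}
\sum_{k\geq1}a_k\,\partial U_k\,\partial\overline{U_k}=0,
\end{equation}
and this sum does not factor. We use \eqref{eq:hopfintro} twice. First, together with a borderline decay estimate, it shows that the phase $\varphi$ of a nonconstant solution $u=e^{\i\varphi}$ has no critical point. Second, we integrate its boundary values against $1/\varphi'$. With this particular weight every mode $k$ contributes with the same sign, up to a cutoff error, and the contribution controls the $\overline\partial$-energy of $U_k$.

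On the circle, the second step amounts to testing the equation with $\varphi'\,\mathcal H(1/\varphi')$, where $\mathcal H$ is the Hilbert transform. The vector field $\mathcal H(1/\varphi')$ also generates the deformation of planar domains that Jollivet and Sharafutdinov \cite{JS22} used to study the Steklov zeta function.

\medskip
\noindent\textbf{Outline.}
Section \ref{s:prelim} fixes notation and collects elementary facts. In Section \ref{s:reg} we prove that weak solutions are $C^1$, with a decay estimate at the zeros of $\varphi'$. In Section \ref{s:hopf} we establish \eqref{eq:hopfintro} and its boundary version. Monotonicity of the phase is shown in Section \ref{s:monotone}, and Theorems \ref{th:circle} and \ref{th:line} are proved in Section \ref{s:classification}. Section \ref{s:smalls} treats $s<\frac12$.

\section{Preliminaries}\label{s:prelim}

Set
\[
F(t)\coloneqq|e^{\i t}-1|^p,\qquad \delta f(x,y)\coloneqq f(x)-f(y),\qquad \dd\mu\coloneqq\frac{\dd x\dd y}{|x-y|^2}.
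\]
We quote the Fourier expansion of $F$ from \cite[Section 2]{MMS26b}, where the coefficients are written as $\gamma_{p,k}=2a_k$.

\begin{lemma}[Fourier expansion]\label{la:fourier}
For $p>1$ we have
\[
F(t)=\sum_{k\ge1}a_k|e^{\i kt}-1|^2,\qquad a_k=\frac{(-1)^{k+1}\,\Gamma(p+1)}{\Gamma(1+\frac p2+k)\,\Gamma(1+\frac p2-k)},\qquad |a_k|\le Ck^{-1-p}.
\]
If $1<p<2$, then $a_k>0$ for all $k$. If $2<p\le4$, then $a_1>0$, $a_k\le0$ for $k\geq2$, and $\sum_kk^2a_k=0$.
\end{lemma}

\emph{From here to the end of Section \ref{s:classification} we assume $1<p<2$, and we put}
\[
\sigma\coloneqq\tfrac{3-p}2\in(\tfrac12,1).
\]

\subsection{The integrand}
Splitting the sum at $k=1/|t|$, we obtain from Lemma \ref{la:fourier}
\begin{equation}\label{eq:Fprime}
F'(t)=2\sum_{k\geq1}ka_k\sin(kt),\qquad \sum_{k\geq1}ka_k|\sin(kt)|\le C\min\{|t|,1\}^{p-1}.
\end{equation}
The function $F'$ is locally absolutely continuous, and for $t\notin2\pi\Z$
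\[
F''(t)=p\,|e^{\i t}-1|^{p-2}\big(p\cos^2(t/2)-1\big).
\]
So $F''$ is bounded from below, and $F''(t)\geq c_0|t|^{p-2}$ near $0$. Hence there are $c_0,C_0>0$ and $\tau_0\in(0,\frac12]$, depending only on $p$, such that
\begin{equation}\label{eq:convex}
(F'(a)-F'(b))(a-b)\geq
\begin{cases}
c_0\,(|a|+|b|)^{p-2}(a-b)^2&\text{if }|a|,|b|\le\tau_0,\\
-C_0\,(a-b)^2&\text{for all }a,b\in\R.
\end{cases}
\end{equation}
In such expressions $0^{p-2}\cdot c$ means $0$ if $c=0$ and $+\infty$ if $c>0$.

\subsection{Sobolev spaces and lifting}
For a bounded interval $J$ and $q>1$ let $[f]_{q,J}^q\coloneqq\iint_{J\times J}|\delta f|^q\dd\mu$. We use the Sobolev and Morrey embeddings
\begin{align}
[f]_{q',J}&\le C\,[f]_{q,J}, &&1<q<q'<\infty,\label{eq:sobolev}\\
\big(\operatorname{osc}_Jf\big)^2&\le C\,|J|^\beta\iint_{J\times J}\frac{|\delta f|^2}{|x-y|^{2+\beta}}\dd x\dd y, &&0<\beta<1.\label{eq:morrey}
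\end{align}
By scaling, the constants do not depend on $J$. Since $\sigma>\frac12$, the space $H^\sigma_{\loc}(\R)$ is an algebra of locally H\"older continuous functions and is stable under composition with smooth functions. A subscript $c$ denotes real-valued functions of compact support. Since $\sigma-s=\frac{(p-1)(2-p)}{2p}>0$ and $p<2$, H\"older's inequality gives $H^\sigma_c\subset W^{s,p}_c$.

By the one-dimensional lifting theorem \cite{BBM00}, every $u\in W^{s,p}_{\loc}(\R,\S^1)$ can be written as $u=e^{\i\varphi}$ with $\varphi\in W^{s,p}_{\loc}(\R,\R)$. Since $F'(t)=p|e^{\i t}-1|^{p-2}\sin t$, equation \eqref{eq:ELu} reads
\begin{equation}\label{eq:EL}
\iint_{\R^2}F'(\delta\varphi)\,\delta\eta\dd\mu=0 .
\end{equation}
If $\eta$ is supported in an interval $I$ and $J\Supset I$ is a bounded open interval, then
\begin{equation}\label{eq:dominate}
\iint_{\R^2}\min\{|\delta\varphi|,1\}^{p-1}|\delta\eta|\dd\mu\le[\varphi]_{p,J}^{p-1}[\eta]_{p,J}+C_{I,J}\|\eta\|_{L^1}.
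\end{equation}
By mollification, \eqref{eq:EL} therefore holds for all $\eta\in W^{s,p}_c$.

\section{Regularity of weakly harmonic maps}\label{s:reg}

H\"older continuity of critical points into spheres is due to Schikorra \cite{Sch15}, and $C^1$-regularity of minimizers for $p$ slightly below $2$ is proved in \cite[Section 6]{MMS26a}. We need the following finer statement for all weak solutions. We borrow from \cite{MMS26a} the idea of taking difference quotients along inner variations, but the proof relies on neither result.

\begin{theorem}\label{th:reg}
Let $u=e^{\i\varphi}$ be $W^{s,\frac1s}$-harmonic on $\R$. Then $\varphi\in C^1(\R)$ and $\varphi'\in H^\sigma_{\loc}(\R)$. Moreover, if $\varphi'(x_0)=0$, then
\begin{equation}\label{eq:decay}
|\varphi(y)-\varphi(x_0)|^p=o(|y-x_0|^2)\qquad\text{as }y\to x_0.
\end{equation}
\end{theorem}

Both assertions come from one weighted estimate.

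\begin{lemma}\label{la:weighted}
Under the assumptions of Theorem \ref{th:reg}, every $x_0\in\R$ lies in an open interval $I_0$ such that $\varphi\in H^1(I_0)$ and
\begin{equation}\label{eq:weighted}
\iint_{I_0\times I_0}|\delta\varphi|^{p-2}\,|\delta\varphi'|^2\dd\mu<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $J=(x_0-\rho,x_0+\rho)$ and $I=(x_0-r,x_0+r)$, where $0<r\le\rho/2$ will be chosen below. Take $\zeta\in C_c^\infty(I)$ with $\zeta=1$ on an open interval $I_1\ni x_0$. For small $|h|$, the map $\chi_h(x)\coloneqq x+h\zeta(x)$ is a diffeomorphism of $\R$ which is the identity outside $I$. Put
\[
\varphi_h\coloneqq\varphi\circ\chi_h,\qquad\psi\coloneqq\varphi_h-\varphi\in W^{s,p}_c .
\]
The function $\psi$ is supported in $I$. Below, $|h|$ is small depending on $\zeta$, and $C_\zeta$ denotes constants independent of $h$.

\emph{Step 1: comparing $\varphi$ and $\varphi_h$.}
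We test \eqref{eq:EL} with $\psi\circ\chi_h^{-1}$ and change variables. This gives
\[
\iint_{\R^2}F'(\delta\varphi_h)\,\delta\psi\,K_h\dd x\dd y=0,\qquad K_h(x,y)\coloneqq\frac{\chi_h'(x)\chi_h'(y)}{(\chi_h(x)-\chi_h(y))^2}.
\]
With the smooth function $Z(x,y)\coloneqq\frac{\zeta(x)-\zeta(y)}{x-y}$ we have $K_h-K_0=\partial_x\partial_y\log(1+hZ)$. Since $Z$ is bounded and $|\partial_xZ\,\partial_yZ|+|\partial_x\partial_yZ|\le C_\zeta(1+|x-y|^2)^{-1}$, it follows that
\[
|K_h-K_0|\le\frac{C_\zeta|h|}{1+|x-y|^2}.
\]
Subtracting \eqref{eq:EL} with $\eta=\psi$ and using that $F'$ is bounded, we find
\begin{equation}\label{eq:compare}
\iint_{\R^2}\big(F'(\delta\varphi_h)-F'(\delta\varphi)\big)\,\delta\psi\dd\mu\le C_\zeta|h|\,\|\psi\|_{L^1}.
\end{equation}

\emph{Step 2: absorption.}
Let $G$ be the subset of $J\times J$ where $|\delta\varphi|\le\tau_0$ and $|\delta\varphi_h|\le\tau_0$, and let $G^*\coloneqq(J\times J)\setminus G$. Define
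\[
N\coloneqq[\psi]_{2,J}^2,\qquad W\coloneqq\iint_G(|\delta\varphi|+|\delta\varphi_h|)^{p-2}|\delta\psi|^2\dd\mu .
\]
By \eqref{eq:sobolev}, $N$ is finite. From \eqref{eq:convex} and \eqref{eq:compare},
\begin{equation}\label{eq:Wbound}
c_0W\le C_0\iint_{G^*}|\delta\psi|^2\dd\mu+C_0\iint_{\R^2\setminus(J\times J)}|\delta\psi|^2\dd\mu+C_\zeta|h|\,\|\psi\|_{L^1}.
\end{equation}
For small $|h|$ we have $K_0\le2K_h$, hence $[\varphi_h]_{p,J}^p\le2[\varphi]_{p,J}^p$ and $\mu(G^*)\le3\tau_0^{-p}[\varphi]_{p,J}^p$. By the Cauchy--Schwarz inequality and \eqref{eq:sobolev},
\[
\iint_{G^*}|\delta\psi|^2\dd\mu\le\mu(G^*)^{1/2}[\psi]_{4,J}^2\le\eps N,\qquad\eps\coloneqq C[\varphi]_{p,J}^{p/2},
\]
where $C$ depends only on $p$. Since $2\tau_0\le1$, we also get $W\geq(1-\eps)N$.

Next, $\psi$ vanishes outside $I$. Restricting the integral $N$ to $x\in I$ and $r<|y-x_0|<2r$, and to the symmetric set, we see that $\|\psi\|_{L^2}^2\le3rN$. Therefore
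\[
\iint_{\R^2\setminus(J\times J)}|\delta\psi|^2\dd\mu\le\frac8\rho\|\psi\|_{L^2}^2\le\frac{24r}\rho N .
\]
Choose first $\rho$ and then $r$ so small that $\eps\le\frac12$ and $C_0(\eps+24r/\rho)\le c_0/4$. Then \eqref{eq:Wbound} shows that $W$ is finite and, because $N\le2W$, that $c_0W\le\frac{c_0}2W+C_\zeta|h|W^{1/2}$. We conclude that
\begin{equation}\label{eq:h2}
\|\psi\|_{L^2}^2+W\le C_\zeta h^2 .
\end{equation}

\emph{Step 3: the limit $h\to0$.}
On $I_1$ we have $\psi=\varphi(\cdot+h)-\varphi$, so \eqref{eq:h2} gives $\varphi\in H^1(I_1)$. In particular, $\varphi$ is continuous and a.e.\ differentiable on $I_1$. If $I_0\Subset I_1$ is a sufficiently short interval around $x_0$, then $I_0\times I_0\subset G$ for all small $|h|$. Fatou's lemma applied to $W/h^2$ yields \eqref{eq:weighted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reg}]
On $I_0$ we have $|\delta\varphi|\le C|x-y|^{1/2}$. Since $p<2$, \eqref{eq:weighted} shows that the right-hand side of \eqref{eq:morrey} is finite for $f=\varphi'$ and $\beta=\frac{2-p}2$. Thus $\varphi'$ is continuous and bounded on $I_0$. Now $|\delta\varphi|\le C|x-y|$, and \eqref{eq:weighted} gives
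\[
\iint_{I_0\times I_0}\frac{|\delta\varphi'|^2}{|x-y|^{4-p}}\dd x\dd y<\infty .
\]
As $4-p=1+2\sigma$, this means $\varphi'\in H^\sigma(I_0)$.

Suppose that $\varphi'(x_0)=0$. For $I_r\coloneqq(x_0-r,x_0+r)\subset I_0$, let $M(r)\coloneqq\sup_{I_r}|\varphi'|$, and let $\omega(r)$ be the integral \eqref{eq:weighted} taken over $I_r\times I_r$. Then $\omega(r)\to0$ as $r\to0$. On $I_r\times I_r$ we have $|\delta\varphi|\le M(r)|x-y|$, so \eqref{eq:morrey} with $\beta=2-p$ gives
\[
M(r)^2\le Cr^{2-p}\iint_{I_r\times I_r}\frac{|\delta\varphi'|^2}{|x-y|^{4-p}}\dd x\dd y\le Cr^{2-p}M(r)^{2-p}\,\omega(r).
\]
Hence $(rM(r))^p\le Cr^2\omega(r)$, which implies \eqref{eq:decay}.
\end{proof}

\section{The Hopf differential}\label{s:hopf}

We write $z=x+\i t\in\H$, $\partial=\frac12(\partial_x-\i\partial_t)$ and $\overline\partial=\frac12(\partial_x+\i\partial_t)$. For a compactly supported $g$ that is continuous on $\overline\H$ and $C^1$ in $\H$, we have
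\begin{equation}\label{eq:stokes}
\int_\H\overline\partial g=-\frac\i2\int_\R g\dd x,\qquad\int_\H\partial g=\frac\i2\int_\R g\dd x,
\end{equation}
provided the derivative in question is bounded.

Let $u=e^{\i\varphi}$ with $\varphi'\in H^\sigma_{\loc}$, and let $U_k$ be the Poisson extension of $u^k$. Then $|U_k|\le1$ and $|\nabla U_k|\le C/t$, with $C$ independent of $k$. Since $u^k$ is bounded and locally $C^{1,\gamma}$ for some $\gamma>0$, we also have $U_k\in C^1(\overline\H)$. On $\R$,
\begin{equation}\label{eq:boundary}
\partial_xU_k=\i k\varphi'u^k,\qquad\partial_tU_k=-m_ku^k,
\end{equation}
where
\begin{equation}\label{eq:mk}
m_k(x)\coloneqq\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{1-e^{-\i k(\varphi(x)-\varphi(y))}}{|x-y|^2}\dd y .
\end{equation}
The principal value converges locally uniformly in $x$. From \eqref{eq:boundary} we read off
\begin{equation}\label{eq:nk}
m_k-k\varphi'=2\i\,\overline{U_k}\;\overline\partial U_k\qquad\text{on }\R .
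\end{equation}

\begin{lemma}[The equation in Fourier modes]\label{la:modes}
For every $\eta\in H^\sigma_c$,
\[
\sum_{k\geq1}ka_k\int_\R\eta\,\Im m_k\dd x=\frac1{4\pi}\iint_{\R^2}F'(\delta\varphi)\,\delta\eta\dd\mu .
\]
\end{lemma}

\begin{proof}
Symmetrizing \eqref{eq:mk} in $x$ and $y$ gives $\int\eta\,\Im m_k=\frac1{2\pi}\iint\sin(k\,\delta\varphi)\,\delta\eta\dd\mu$. Multiply by $ka_k$ and sum. By \eqref{eq:Fprime} and \eqref{eq:dominate}, dominated convergence applies.
\end{proof}

The next proposition is the conformality relation \eqref{eq:hopfintro}, together with a Pohozaev identity on the boundary.

\begin{proposition}\label{pr:hopf}
Let $u=e^{\i\varphi}$ be $W^{s,\frac1s}$-harmonic on $\R$. Then
\begin{equation}\label{eq:conformal}
\sum_{k\geq1}a_k|\partial_tU_k|^2=\sum_{k\geq1}a_k|\partial_xU_k|^2\qquad\text{in }\H,
\end{equation}
and for every $Y\in H^\sigma_c$
\begin{equation}\label{eq:pohozaev}
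\lim_{n\to\infty}\sum_{k=1}^na_k\int_\R Y\,\big(|m_k|^2-k^2\varphi'^2\big)\dd x=0 .
\end{equation}
\end{proposition}

\begin{proof}
Theorem \ref{th:reg} makes the preceding formulas available. Define
\[
\Phi_n\coloneqq4\sum_{k=1}^na_k\,\partial U_k\,\partial\overline{U_k}=\sum_{k=1}^na_k\Big(|\partial_xU_k|^2-|\partial_tU_k|^2-2\i\Re\big(\overline{\partial_xU_k}\,\partial_tU_k\big)\Big).
\]
These functions are holomorphic in $\H$ and continuous on $\overline\H$. Since $\sum_ka_k<\infty$, they converge locally uniformly in $\H$ to a holomorphic function $\Phi$, and
\begin{equation}\label{eq:growth}
|\Phi_n|+|\Phi|\le Ct^{-2}
\end{equation}
uniformly in $n$. By \eqref{eq:boundary}, on $\R$
\[
\Re\Phi_n=\sum_{k=1}^na_k\big(k^2\varphi'^2-|m_k|^2\big),\qquad\Im\Phi_n=2\varphi'\sum_{k=1}^nka_k\Im m_k .
\]
If $X\in H^\sigma_c$, then $\eta=X\varphi'$ belongs to $H^\sigma_c\subset W^{s,p}_c$. So Lemma \ref{la:modes} and \eqref{eq:EL} give
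\begin{equation}\label{eq:stationary}
\lim_{n\to\infty}\int_\R X\,\Im\Phi_n\dd x=0\qquad\text{for all }X\in H^\sigma_c .
\end{equation}

For $f\in C_c^\infty(\R,\R)$ put $\tilde f(x+\i t)\coloneqq\kappa(t)\big(f(x)+\i tf'(x)-\frac{t^2}2f''(x)\big)$, where $\kappa\in C_c^\infty(\R)$ equals $1$ near $0$. Then $\tilde f$ has compact support and $|\overline\partial\tilde f|\le Ct^2$. By \eqref{eq:stokes}, if $A$ is holomorphic in $\H$ and continuous on $\overline\H$, then
\begin{equation}\label{eq:almostanalytic}
\int_\R fA\dd x=2\i\int_\H A\,\overline\partial\tilde f .
\end{equation}

\emph{Proof of \eqref{eq:conformal}.}
For $z\in\overline\H$ consider
\[
\Psi(z)\coloneqq2\i\int_\H\Phi(z+w)\,\overline\partial\tilde f(w)\dd w ,
\]
where $\mathrm dw$ is area measure. By \eqref{eq:growth} and dominated convergence, $\Psi$ is bounded and continuous on $\overline\H$, is holomorphic in $\H$, and tends to $0$ as $\Im z\to\infty$. For real $x$, \eqref{eq:growth} and \eqref{eq:almostanalytic} show that
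\[
\Psi(x)=\lim_{n\to\infty}\int_\R f(y)\,\Phi_n(x+y)\dd y,
\]
and this number is real by \eqref{eq:stationary}. So $\Im\Psi$ is a bounded harmonic function with zero boundary values, and it vanishes. Hence $\Psi$ is constant, and the constant is $0$. For $z\in\H$ we have $\Psi(z)=\int f(y)\Phi(z+y)\dd y$, again by \eqref{eq:almostanalytic}. As $f$ was arbitrary, $\Phi\equiv0$. The real part of this identity is \eqref{eq:conformal}.

\emph{Proof of \eqref{eq:pohozaev}.}
The Cauchy integral $Q(z)\coloneqq\frac1{\pi\i}\int_\R\frac{Y(y)}{y-z}\dd y$ is holomorphic in $\H$. Since $Y$ is H\"older continuous, $Q$ extends continuously to $\overline\H$. Its boundary values are $Y+\i\mathcal HY$, where the Hilbert transform $\mathcal HY$ is real and lies in $H^\sigma(\R)$. Take $f\in C_c^\infty(\R,\R)$ with $f=1$ on the support of $Y$. By \eqref{eq:almostanalytic}, \eqref{eq:growth} and $\Phi_n\to0$ in $\H$,
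\[
\int_\R fQ\,\Phi_n\dd x=2\i\int_\H Q\,\Phi_n\,\overline\partial\tilde f\xrightarrow{n\to\infty}0 .
\]
The real part of the left-hand side is $\int Y\Re\Phi_n-\int(f\mathcal HY)\Im\Phi_n$. The second integral tends to zero by \eqref{eq:stationary}, hence so does the first.
\end{proof}

\section{Strict monotonicity of the phase}\label{s:monotone}

The decay rate in \eqref{eq:decay} is exactly what is needed to pass to the boundary in \eqref{eq:conformal} at a zero of $\varphi'$.

\begin{theorem}\label{th:monotone}
Let $u=e^{\i\varphi}$ be a nonconstant $W^{s,\frac1s}$-harmonic map on $\R$. Then $\varphi'$ has no zeros.
\end{theorem}

\begin{proof}
Suppose that $\varphi'(x_0)=0$. After a translation and a rotation, $x_0=0$ and $u(0)=1$. Define $\epsilon(y)$ for $y\ne0$ by
\[
|y|\,\epsilon(y)\coloneqq|u(y)-1|^{p/2}=\Big(\sum_{k\geq1}a_k|u^k(y)-1|^2\Big)^{1/2}.
\]
By \eqref{eq:decay} and $|u|=1$, the function $\epsilon$ is bounded and $\epsilon(y)\to0$ as $y\to0$. Differentiating the Poisson integral gives
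\[
\partial_xU_k(\i t)=\frac2\pi\int_\R\frac{ty}{(y^2+t^2)^2}\,\big(u^k(y)-1\big)\dd y .
\]
By Minkowski's inequality in $\ell^2$ and dominated convergence,
\[
\Big(\sum_{k\geq1}a_k|\partial_xU_k(\i t)|^2\Big)^{1/2}\le\frac2\pi\int_\R\frac{t\,y^2\,\epsilon(y)}{(y^2+t^2)^2}\dd y=\frac2\pi\int_\R\frac{w^2\,\epsilon(tw)}{(1+w^2)^2}\dd w\xrightarrow{t\to0}0 .
\]
All $a_k$ are positive, so \eqref{eq:conformal} forces $\partial_tU_1(\i t)\to0$. Thus $m_1(0)=0$ by \eqref{eq:boundary}. On the other hand, by \eqref{eq:mk},
\[
\Re m_1(0)=\frac1{2\pi}\int_\R\frac{|u(y)-1|^2}{y^2}\dd y ,
\]
which is positive because $u$ is not constant. This is a contradiction.
\end{proof}

\section{Classification: Proof of Theorem \ref{th:circle} and Theorem \ref{th:line}}\label{s:classification}

The following inequality holds for each mode separately and does not use the equation.

\begin{lemma}\label{la:sign}
Let $u=e^{\i\varphi}$ with $\varphi'\in H^\sigma_{\loc}$ and $\varphi'>0$. For all $k\geq1$ and $\theta\in C_c^\infty(\C,\R)$,
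\[
\int_\R\frac{\theta^2}{\varphi'}\,\big(|m_k|^2-k^2\varphi'^2\big)\dd x\geq4k\Big(\int_\H\theta^2|\overline\partial U_k|^2-\int_\H|\nabla\theta|^2\Big).
\]
\end{lemma}

\begin{proof}
Put $n_k\coloneqq m_k-k\varphi'$. Since $\varphi'>0$,
\begin{equation}\label{eq:square}
\frac{|m_k|^2-k^2\varphi'^2}{\varphi'}=\frac{|n_k|^2}{\varphi'}+2k\Re n_k\geq2k\Re n_k .
\end{equation}
As $U_k$ is harmonic,
\[
\partial\big(\theta^2\,\overline{U_k}\;\overline\partial U_k\big)=\theta^2|\overline\partial U_k|^2+2\theta\,\partial\theta\;\overline{U_k}\;\overline\partial U_k .
\]
We integrate this over $\H$, using \eqref{eq:stokes} and \eqref{eq:nk}. Since $|U_k|\le1$ and $2|\partial\theta|=|\nabla\theta|$, we obtain
\[
\frac14\int_\R\theta^2\Re n_k\dd x\geq\int_\H\Big(\theta^2|\overline\partial U_k|^2-|\theta|\,|\nabla\theta|\,|\overline\partial U_k|\Big)\geq\frac12\int_\H\theta^2|\overline\partial U_k|^2-\frac12\int_\H|\nabla\theta|^2 .
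\]
Together with \eqref{eq:square}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:line}]
Let $u=e^{\i\varphi}$ be $W^{s,\frac1s}$-harmonic and not constant. By Theorems \ref{th:reg} and \ref{th:monotone}, $\varphi'$ is continuous and has no zeros. Replacing $u$ by $\overline u$ if necessary, we may assume $\varphi'>0$.

For $\theta\in C_c^\infty(\C,\R)$, the function $Y\coloneqq\theta^2/\varphi'$ on $\R$ belongs to $H^\sigma_c$. We insert it in \eqref{eq:pohozaev} and apply Lemma \ref{la:sign} to each term. Since $a_k>0$, we find
\[
a_1\int_\H\theta^2|\overline\partial U_1|^2\le\Big(\sum_{k\geq1}ka_k\Big)\int_\H|\nabla\theta|^2 .
\]
The sum is finite because $p>1$. Logarithmic cutoff functions provide $\theta_j\in C_c^\infty(\C,\R)$ with $\theta_j=1$ on $\{|z|\le j\}$ and $\int|\nabla\theta_j|^2\to0$. Hence $\overline\partial U_1=0$. So $U_1$ is bounded and holomorphic in $\H$, continuous on $\overline\H$, and of modulus one on $\R$. In other words, it is a meromorphic inner function.

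Conversely, let $u$ be the boundary value of a meromorphic inner function $U$. By Schwarz reflection, $u$ is real analytic. The extensions $U_k=U^k$ are holomorphic, so \eqref{eq:nk} shows that $m_k=k\varphi'$ is real. By Lemma \ref{la:modes}, $u$ solves \eqref{eq:EL}, and then so does $\overline u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:circle}]
Let $u$ be $W^{s,\frac1s}$-harmonic on $\S^1$. Fix $\xi\in\S^1$ and a M\"obius map $\tau$ from $\H$ onto the unit disc $\D$ with $\tau(\infty)=\xi$. The measure $|x-y|^{-2}\dd x\dd y$ is M\"obius invariant, so $u\circ\tau$ is $W^{s,\frac1s}$-harmonic on $\R$. By Theorem \ref{th:line}, $u$ or $\overline u$ has a bounded holomorphic extension to $\D$, and $u$ is continuous on $\S^1\setminus\{\xi\}$. Since $\xi$ is arbitrary, $u$ is continuous on $\S^1$. The holomorphic extension is the Poisson integral, so it is continuous on $\overline\D$. It has modulus one on $\S^1$, and is therefore a finite Blaschke product.

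Conversely, Blaschke products and their conjugates are minimizers in their degree by \cite[Theorem 1.3]{MMS26b}, hence critical points.
\end{proof}

\section{The regime $s<\frac12$: Proof of Theorem \ref{th:smalls}}\label{s:smalls}

For $p>2$ the coefficients $a_k$ change sign, and the arguments of Sections \ref{s:monotone} and \ref{s:classification} no longer apply. If $p\le4$, exactly one coefficient is positive. For homeomorphisms this lets us compare the first mode with all the others by the maximum principle.

\begin{proof}[Proof of Theorem \ref{th:smalls}(1)]
Here $2<p\le4$. After a conjugation we may assume that $u(e^{\i x})=e^{\i\varphi(x)}$ has degree one and $\varphi'\geq0$. By Lemma \ref{la:fourier}, the weights $w_k\coloneqq-k^2a_k/a_1$, $k\geq2$, are nonnegative and have sum $1$.

Now let $U_k$ be the harmonic extension of $u^k$ to $\D$, and define on $\S^1$
\[
m_k\coloneqq\overline u^k\,\partial_rU_k=\frac1\pi\,\mathrm{p.v.}\!\int_{-\pi}^{\pi}\frac{1-e^{\i k(\varphi(x+y)-\varphi(x))}}{4\sin^2(y/2)}\dd y .
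\]
Then $\Re m_1>0$, and on $\S^1$
\begin{equation}\label{eq:disc}
2z\,\partial U_k=u^k(m_k+k\varphi'),\qquad2\overline z\;\overline\partial U_k=u^k(m_k-k\varphi').
\end{equation}
For $|y|\le1/k$ the numerator in the integral is $-\i k\varphi'(x)y+O(k|y|^{1+\gamma}+k^2y^2)$, and otherwise it is bounded. Hence $|m_k|\le Ck$, and $|\nabla U_k|\le Ck$ on $\overline\D$ by the maximum principle. Since $\sum_kk^2|a_k|<\infty$, all the series below converge uniformly.

As in Lemma \ref{la:modes}, criticality means that $\sum_kka_k\Im m_k=0$. By \eqref{eq:disc}, the holomorphic function $4z^2\sum_ka_k\,\partial U_k\,\partial\overline{U_k}$ has the boundary values
\[
\sum_{k\geq1}a_k\big(|m_k|^2-k^2\varphi'^2-2\i k\varphi'\Im m_k\big)=\sum_{k\geq1}a_k|m_k|^2 .
\]
These are real, and the function vanishes at $0$. So it vanishes identically. We have obtained
\begin{equation}\label{eq:hopfdisc}
\partial U_1\,\partial\overline{U_1}=\sum_{k\geq2}\frac{w_k}{k^2}\,\partial U_k\,\partial\overline{U_k}\qquad\text{in }\D,
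\end{equation}
and on $\S^1$
\[
|m_1|^2=\sum_{k\geq2}w_k\Big|\frac{m_k}k\Big|^2,\qquad\Im m_1=\Im m_*,\qquad\text{where }m_*\coloneqq\sum_{k\geq2}w_k\frac{m_k}k .
\]
By Jensen's inequality $|m_*|\le|m_1|$, and therefore $\Re m_*\le\Re m_1$. Using $\varphi'\geq0$, we get
\begin{equation}\label{eq:dominant}
\sum_{k\geq2}w_k\Big|\frac{m_k}k+\varphi'\Big|^2=|m_1|^2+2\varphi'\Re m_*+\varphi'^2\le|m_1+\varphi'|^2 .
\end{equation}

Since $\Re(m_1+\varphi')>0$ and $\deg u=1$, \eqref{eq:disc} and the argument principle show that the holomorphic function $\partial U_1$ has no zeros in $\overline\D$. Thus $\sum_{k\geq2}w_kk^{-2}|\partial U_k/\partial U_1|^2$ is subharmonic. By \eqref{eq:disc} and \eqref{eq:dominant} it is at most $1$ on $\S^1$, and hence in $\D$. Dividing \eqref{eq:hopfdisc} by $\partial U_1$ and applying the Cauchy--Schwarz inequality, we arrive at
\begin{equation}\label{eq:dbar}
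|\overline\partial U_1|^2\le\sum_{k\geq2}\frac{w_k}{k^2}\,|\overline\partial U_k|^2\qquad\text{in }\D .
\end{equation}
We finish with an observation from \cite[Section 2]{MMS26b}. Among maps with given boundary values, the harmonic one minimizes $\int|\overline\partial\,\cdot\,|^2$. So for $k\geq2$
\[
\int_\D|\overline\partial U_k|^2\le\int_\D|\overline\partial(U_1^k)|^2\le k^2\int_\D|U_1|^2|\overline\partial U_1|^2 .
\]
With \eqref{eq:dbar} this gives $\int_\D(1-|U_1|^2)|\overline\partial U_1|^2\le0$. Since $|U_1|<1$ in $\D$, the map $U_1$ is holomorphic. It is thus a Blaschke product of degree one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:smalls}(2)]
From the identity $\sum_{j=0}^{d-1}\sin^{-2}\frac{\vartheta+\pi j}d=d^2\sin^{-2}\vartheta$ we obtain $E_s(v(z^d))=d\,E_s(v)$ for every $v$ and every $d\geq1$. By \cite{MazSch23}, the infimum of $E_s$ is attained in at least one nonzero degree $d$, and by conjugation we may take $d\geq1$. Let $u$ be such a minimizer. It is $W^{s,\frac1s}$-harmonic. For $s<\frac18$, \cite[Theorem 1.1]{MMS26a} provides a map $v$ of degree one with $E_s(v)<E_s(\id)$. Hence
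\[
E_s(u)\le E_s(v(z^d))<d\,E_s(\id).
\]
On the other hand, a Blaschke product $B$ of degree $d$ satisfies $E_{1/2}(B^k)=4\pi^2kd$. By Lemma \ref{la:fourier}, $E_s(B)=4\pi^2d\sum_kka_k=d\,E_s(\id)$. So $u$ is not a Blaschke product. Neither is $\overline u$, whose degree is negative.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMRS14}
L.~Berlyand, P.~Mironescu, V.~Rybalko, and E.~Sandier.
Minimax critical points in Ginzburg--Landau problems with semi-stiff boundary conditions: existence and bubbling.
\emph{Comm. Partial Differential Equations}, 39:946--1005, 2014.

\bibitem{BBM00}
J.~Bourgain, H.~Brezis, and P.~Mironescu.
Lifting in Sobolev spaces.
\emph{J. Anal. Math.}, 80:37--86, 2000.

\bibitem{BM21}
H.~Brezis and P.~Mironescu.
\emph{Sobolev maps to the circle}.
Birkh\"auser, New York, 2021.

\bibitem{Dou31}
J.~Douglas.
Solution of the problem of Plateau.
\emph{Trans. Amer. Math. Soc.}, 33:263--321, 1931.

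\bibitem{Gar07}
J.~B. Garnett.
\emph{Bounded analytic functions}.
Revised first edition, Springer, New York, 2007.

\bibitem{JS22}
A.~Jollivet and V.~Sharafutdinov.
An estimate for the Steklov zeta function of a planar domain derived from a first variation formula.
\emph{J. Geom. Anal.}, 32, 2022.

\bibitem{MMS26a}
D.~Martino, K.~Mazowiecka, and A.~Schikorra.
Minimizing and non-minimizing degree one $W^{s,1/s}$-harmonic maps between spheres.
arXiv:2606.15644, 2026.

\bibitem{MMS26b}
D.~Martino, K.~Mazowiecka, and A.~Schikorra.
On minimizing $W^{s,1/s}$-maps between circles.
arXiv:2606.15713, 2026.

\bibitem{MazSch23}
K.~Mazowiecka and A.~Schikorra.
Minimal $W^{s,\frac ns}$-harmonic maps in homotopy classes.
\emph{J. Lond. Math. Soc. (2)}, 108:742--836, 2023.

\bibitem{MilSir15}
V.~Millot and Y.~Sire.
On a fractional Ginzburg--Landau equation and $1/2$-harmonic maps into spheres.
\emph{Arch. Ration. Mech. Anal.}, 215:125--210, 2015.

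\bibitem{Sch15}
A.~Schikorra.
Integro-differential harmonic maps into spheres.
\emph{Comm. Partial Differential Equations}, 40:506--539, 2015.

\bibitem{Sch38}
I.~J. Schoenberg.
Metric spaces and positive definite functions.
\emph{Trans. Amer. Math. Soc.}, 44:522--536, 1938.

\end{thebibliography}

\end{document}
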